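\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Boolean functions of bounded degree in the flag modules of the finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the vectors with entries $0$ and $1$ in the low-degree part of the permutation modules of $\GL_n(\FF_q)$ on flags. Suppose that the first and last steps of the flags are at least $2d$ and that their sum is large. We show that a Boolean function of degree $d$ is then a sum of polynomially many functions, each involving at most $d$ independent vectors and covectors, and that boundedly many summands are nonzero at any one flag. The number and the sizes of the other steps are arbitrary, and the bound $2d$ is best possible. This follows from a stronger theorem about flags that carry a basis of their middle quotient. As a consequence, every such function is almost constant.
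\end{abstract}
\maketitle

A function on the Young tabloids of a given shape has degree at most $d$ if it involves only those Specht modules whose first row has length at least $n-d$. Much is known about the Boolean functions of this kind. Following the theorem of Nisan and Szegedy \cite{NS} for the cube, Filmus and Ihringer \cite{FI} showed that on $k$-subsets they depend on boundedly many points, and Filmus \cite{F} found the exact range $2d\le k\le n-2d$ in which this holds. Tabloids with a bounded number of rows are treated in \cite{FOW}, and the symmetric group itself in \cite{DFLLV}.

\bigbreak

For $\GL_n(\FF_q)$, flags take the place of tabloids. James \cite{J} and Andrews \cite{A1} construct the unipotent Specht modules inside the flag modules, and Andrews \cite{A2} has recently given them explicit bases. The question of which sets of flags have characteristic functions involving only small Specht modules goes back to Cameron and Liebler \cite{CL}, and work on it has concentrated on flags with a single member. For these, Ihringer \cite{I} classified the Boolean functions of degree one in large dimension (see also \cite{F2}), and asked about higher degrees and about related domains. De Beule, D'haeseleer, Ihringer and Mannaert \cite{DDIM} gave many examples of degree two. The recent preprint \cite{G} is also devoted to the Grassmannian. We have to treat that case along the way, but we claim no priority for it. Our subject is flags of arbitrary length, for which we know of no earlier result in degree $d\ge 2$.

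\bigbreak

Consider the flags $W_1\subset\dots\subset W_r$ of a fixed type in $V=\FF_q^n$. Suppose that $\dim W_1$ and $\codim W_r$ are at least $2d$, and that their sum is large in terms of $q$ and $d$. We prove (Theorem~\ref{flags}) that every Boolean function of degree at most $d$ can be written as
\[
 f=\sum_{T\subseteq V,\ Y\subseteq V^*,\ \dim T+\dim Y\le d} f_{T,Y},
\]
where $f_{T,Y}$ is integer valued and depends only on the intersections $W_i\cap T$ and $W_i^\perp\cap Y$. At most $n^c$ summands are not identically zero, and at most $C$ are nonzero at any given flag. The constants $c$ and $C$ depend only on $q$ and $d$; in particular, the flags may be complete between $W_1$ and $W_r$.

\bigbreak

The idea is to remember a basis of $W_r/W_1$, so that we work with a partial version of the $\FF_q^n$-tableaux of \cite{A1}. These objects form an open subset of a single Grassmannian. We show that a Boolean function of degree $d$ on this subset extends uniquely to a Boolean function of degree $d$ on a poset of intervals, and M\"obius inversion then gives the decomposition. The use of Ramsey's theorem for vector spaces follows \cite{I}, and the combination of integrality with Parseval's identity is standard for the cube \cite{NS}. Section~\ref{preliminaries} sets up the poset, Section~\ref{extension} proves the extension theorem, and Section~\ref{flagmodules} returns to flags and discusses the hypotheses.

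\section{Preliminaries}\label{preliminaries}

We write $[\,\cdot\,]$ for the indicator function of a statement, and we fix a nontrivial character $\theta:\FF_q^+\to\CC^\times$.

\subsection{Flags and framed flags}

Fix the dimensions of the members of a flag $W=(W_1\subset\dots\subset W_r)$ in $V=\FF_q^n$. The \emph{steps} are the dimensions of the successive quotients of $0\subset W_1\subset\dots\subset W_r\subset V$. We denote the first step by $a$ and the last by $b$. A complex function on these flags has \emph{degree at most $d$} if it is a polynomial of degree at most $d$ in the functions $[v\in W_i]$. For $\xi\in V^*$ we have
\begin{equation}\label{dual}
 [\xi\in W_i^\perp]=|W_i|^{-1}\sum_{v\in V}\theta(\xi(v))\,[v\in W_i],
\end{equation}
so this function has degree at most one. By M\"obius inversion, a function of the intersections $W_i\cap T$ and $W_i^\perp\cap Y$ has degree at most $\dim T+\dim Y$.

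\begin{remark}
In the notation of \cite{A1}, the functions on flags form the module $M^\lambda$, where the columns of $\lambda$ are the steps. For $d<n$, those of degree at most $d$ form the sum of the constituents $S^\mu$ with $\mu'_1\ge n-d$. Indeed, these $S^\mu$ are the constituents of the module on flags with steps $(1^d,n-d)$, and the images of the homomorphisms from that module are spanned by the functions of $W_i\cap T$ with $\dim T=d$. We will not need this description.
\end{remark}

Let $F$ be a space of dimension $n-a-b$. A \emph{framed flag} is a linear map $\pi$ from a subspace of $V$ of codimension $b$ onto $F$. If we fix a chain $0=F_1\subset\dots\subset F_r=F$ with the appropriate steps, then $\pi$ determines the flag $W_i=\pi^{-1}(F_i)$. The graphs of the framed flags are the subspaces $\Gamma$ of $V\oplus F$ of dimension $n-b$ that meet $F$ trivially and together with $V$ span $V\oplus F$. For the purpose of induction we allow $F$ and $V$ to be in any position.

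\begin{definition}
A \emph{configuration} consists of a finite vector space $E$ over $\FF_q$, subspaces $F$ and $V$, and an integer $k$. We put
\[
 \Omega=\{\Gamma\subseteq E\mid \dim\Gamma=k,\ \Gamma\cap F=0,\ \Gamma+V=E\},\qquad a=k-\codim V,\qquad b=\codim F-k,
\]
and call $a$ and $b$ the \emph{slacks}. The configuration is \emph{full} if $F=0$ and $V=E$. A function on $\Omega$ has \emph{degree at most $d$} if it is a polynomial of degree at most $d$ in the functions $[x\in\Gamma]$, $x\in E$.
\end{definition}

For framed flags the slacks are the first and last steps. Since $[v\in W_i]=\sum_{w\in F_i}[(v,w)\in\Gamma]$, a function on flags of degree at most $d$ pulls back to one on $\Omega$. The \emph{dual} of a configuration is $(E^*,V^\perp,F^\perp,\dim E-k)$. The map $\Gamma\mapsto\Gamma^\perp$ interchanges the slacks, and it preserves degrees as in \eqref{dual}.

\subsection{Intervals}

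An \emph{interval} is a pair $I=(A,B)$ of subspaces $A\subseteq B\subseteq E$, and its \emph{size} is $|I|=\dim A+\codim B$. We write $(A',B')\preceq(A,B)$ if $A'\subseteq A$ and $B'\supseteq B$. An interval is \emph{admissible} if $A\cap F=0$ and $B+V=E$. The admissible intervals form a poset $\cI$, which is closed under going down and does not depend on $k$. We regard $\Omega$ as a subset of $\cI$ by identifying $\Gamma$ with $(\Gamma,\Gamma)$.

\bigbreak

The \emph{window} of $I=(A,B)\in\cI$ is the configuration on $B/A$ given by the images of $F\cap B$ and $V\cap B$ and the integer $k-\dim A$. Its sets $\Omega$ and $\cI$ consist of the members of the original ones that lie above $I$, and its slacks are
\[
 a-\dim(A\cap V)\quad\text{and}\quad b-\codim(B+F).
\]
The window is full exactly when $A+V=E$ and $B\cap F=0$. We call $I$ \emph{split} if $A\oplus V=E=B\oplus F$; then the window is full and has slacks $a$ and $b$. Split intervals exist when $a,b\ge0$, because two subspaces of the same dimension have a common complement.

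\bigbreak

Every function $\Phi:\cI\to\CC$ has a unique expansion
\[
 \Phi(I)=\sum_{J\preceq I}\widehat\Phi(J).
\]
Let $\supp\Phi=\{J\mid\widehat\Phi(J)\ne0\}$. We say that $\Phi$ has \emph{degree at most $d$} if every member of $\supp \Phi$ has size at most $d$. Two intervals $(A,B)$ and $(A',B')$ \emph{meet} if $A\subseteq B'$ and $A'\subseteq B$. Intervals that meet pairwise have a least upper bound $(\sum A,\bigcap B)$, which need not be admissible, and whose size is at most the sum of their sizes. The following facts are now immediate.

\begin{lem}\label{basic}
Let $\Phi$ and $\Phi'$ have degrees at most $d$ and $d'$.
\begin{enumerate}
\item The product $\Phi\Phi'$ has degree at most $d+d'$.
\item The restrictions of $\Phi$ to a window and to $\Omega$ have degree at most $d$.
\item If $\Phi$ vanishes on the intervals of size at most $d$, then $\Phi=0$.
\end{enumerate}
\end{lem}

\subsection{Two theorems on subspaces}

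\begin{thm}[Kantor \cite{K}]\label{kantor}
If $d\le k\le N-d$, then the functions $[T\subseteq W]$ with $\dim T=d$ are linearly independent on the $k$-dimensional subspaces $W$ of $\FF_q^N$.
\end{thm}

\begin{thm}[Graham, Leeb and Rothschild \cite{GLR}]\label{ramsey}
Given $\rho$, $\ell$ and $t$, every $t$-coloring of the $\rho$-dimensional subspaces of a space of sufficiently large dimension over $\FF_q$ is constant on those inside some subspace of dimension $\ell$.
\end{thm}

\section{The extension theorem}\label{extension}

Fix $d\ge1$ and a set $\cS\subset\CC$ with $s\ge2$ elements, and put $Q(x)=\prod_{c\in\cS}(x-c)$. A \emph{constant} is a number that depends only on $q$, $d$ and $s$.

\begin{definition}
An \emph{extension} of $f:\Omega\to\cS$ is a function $\Phi:\cI\to\cS$ of degree at most $d$ whose restriction to $\Omega$ is $f$.
\end{definition}

\subsection{Uniqueness}

In this subsection $\Psi:\cI\to\CC$ has degree at most $d$ and takes at most $s^2$ values. Extensions and differences of two extensions are of this kind.

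\begin{lem}\label{overlap}
There is a constant $C$ such that every $I\in\cI$ lies above at most $C$ members of $\supp\Psi$.
\end{lem}

\begin{proof}
By Lagrange interpolation, $\Psi$ is a linear combination of at most $s^2$ Boolean functions of degree at most $e=s^2d$. It suffices to treat one of these, which we again call $\Psi$. Then $\widehat\Psi$ is integer valued. Let $I=(A,B)$, and consider the Boolean function
\[
 (\alpha,\beta)\mapsto\Psi(\ker\alpha,(\ker\beta)^\perp)\quad\text{on}\quad \Hom(A,\FF_q^e)\times\Hom(B^\perp,\FF_q^e).
\]
We have $[T\subseteq\ker\alpha]=q^{-e\dim T}\sum_{x\in T^e}\theta(\sum_i\alpha_i(x_i))$, and similarly for $\beta$. Hence the Fourier coefficient indexed by $(x,y)\in A^e\times(B^\perp)^e$ is the sum of $q^{-e|J|}\widehat\Psi(J)$ over the intervals $J=(T,Y^\perp)\preceq I$ with $x\in T^e$ and $y\in Y^e$. This is an integer multiple of $q^{-e^2}$, so by Parseval's identity at most $q^{2e^2}$ coefficients are nonzero.

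\bigbreak

If $J$ is maximal among the members of $\supp\Psi$ below $I$, then tuples spanning $T$ and $Y$ give a nonzero coefficient. Thus there are at most $q^{2e^2}$ such $J$, and each lies above at most $q^{e^2}$ intervals.
\end{proof}

The next lemma uses the rank argument by which partial ovoids are bounded in \cite{BM}.

\begin{lem}\label{meeting}
For every $t$ there is a number $c=c(q,d,t)$ such that any set of more than $N^c$ intervals of size at most $d$, in a space of dimension $N\ge2$, has $t$ members that meet pairwise.
\end{lem}

\begin{proof}
For each interval $J=(A,B)$ choose $x_1,\dots,x_d$ spanning $A$ and $\phi_1,\dots,\phi_d$ spanning $B^\perp$. The product
\[
 \prod_{i,j}\bigl(1-\phi_i(x'_j)^{q-1}\bigr)\bigl(1-\phi'_i(x_j)^{q-1}\bigr)\in\FF_q
\]
is $1$ if $J$ and $J'$ meet and $0$ otherwise. For fixed $J$ it is a polynomial of degree at most $D=2(q-1)d^2$ in the $2dN$ coordinates of $(x',\phi')$, so the resulting matrix has rank at most $(2dN+1)^D$. This bounds the number of intervals of which no two meet. Finally, a graph on $u^{t-1}$ vertices has a clique of size $t$ or an independent set of size $u$.
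\end{proof}

In a full configuration every interval is admissible. The two lemmas then give a constant $c$ with
\begin{equation}\label{count}
 |\supp\Psi|\le(\dim E)^c \qquad (\dim E\ge 2).
\end{equation}
This bound fails in general, and the next lemma is our substitute for it.

\begin{lem}\label{split}
Suppose that $a,b\ge0$, and let $I$ be a uniformly random split interval. Then $\Psi(I)\ne\Psi(0,E)$ with probability at most $2Cq^{-a-b}$.
\end{lem}

\begin{proof}
Let $I=(A,B)$. Given $B$, the space $A$ is a uniformly random complement in $B$ of $V\cap B$, which has dimension $a+b$. It therefore contains a given nonzero vector with probability at most $q^{-a-b}$. As $(B,E)$ is admissible, Lemma~\ref{overlap} shows that $\Psi(A,E)\ne\Psi(0,E)$ with probability at most $Cq^{-a-b}$.

\bigbreak

Similarly, given $A$, the space $B^\perp$ is a uniformly random complement in $A^\perp$ of $F^\perp\cap A^\perp$, which has dimension $a+b$. As $(A,A)$ is admissible, $\Psi(A,B)\ne\Psi(A,E)$ with probability at most $Cq^{-a-b}$.
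\end{proof}

\begin{prop}\label{unique}
There is a constant $n_1$ such that if $a,b\ge d$ and $a+b\ge n_1$, then a function on $\Omega$ has at most one extension.
\end{prop}

\begin{proof}
We show that $\Psi=0$ if $\Psi$ vanishes on $\Omega$. First let the configuration be full, of dimension $N=a+b$. By duality we may assume that $k\le N/2$. Suppose that $\Psi\ne0$, and let $T$ be minimal among the first entries of the members of $\supp\Psi$. The members $(T,Y^\perp)$ lie below $(T,T)$, so there are at most $C$ of them, and the intersection $K$ of their second entries has codimension at most $Cd$. Put $k'=k-\dim T$ and
\[
 g(x_1,\dots,x_{k'})=\sum_Y\widehat\Psi(T,Y^\perp)\,[x_1,\dots,x_{k'}\in Y^\perp].
\]
Every $Y$ that occurs has dimension at most $d-\dim T\le k'$, and a tuple spanning a maximal one indexes a nonzero Fourier coefficient of $g$. So we can choose $x$ with $g(x)\ne0$.

\bigbreak

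Add independent uniformly random elements of $K$ to the $x_i$; this does not change $g(x)$. Let $T'$ be the first entry of a member of $\supp\Psi$. A given nontrivial combination of the $x_i$ lies in $T+T'$ with probability at most $q^{2d+Cd-N}$. By \eqref{count} there are at most $N^cq^{N/2}$ such events, so for large $N$ we can avoid them all. Then $\Gamma=T+\langle x_1,\dots,x_{k'}\rangle$ has dimension $k$, and $T$ is the only first entry that it contains. Thus $\Psi(\Gamma)=g(x)\ne0$, a contradiction.

\bigbreak

Now take any configuration, and let $|J|\le d$. The window of $J$ has nonnegative slacks with sum at least $a+b-d$. Applying Lemma~\ref{split} there, we find $I=(A,B)\succeq J$ with $A+V=E$, $B\cap F=0$ and $\Psi(I)=\Psi(J)$. Shrinking $A$ to a complement of $V$ and enlarging $B$ to a complement of $F$ gives a split interval below $I$. By the first case $\Psi$ vanishes on its window, so $\Psi(J)=0$. Lemma~\ref{basic}(3) completes the proof.
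\end{proof}

\subsection{Existence in small windows}

Identify $E^e$ with $\FF_q^e\otimes E$. For a sequence $\lambda=(\lambda_1,\dots,\lambda_\ell)$ in $\FF_q^e$, let $\sigma(\lambda)$ be the subsequence of those terms that are not in the span of their predecessors. Given a subspace $X$ and a function $\gamma$ on $E^e$, we call vectors $u_1,\dots,u_\ell$ \emph{homogeneous} if they are independent modulo $X$ and
\[
 \gamma\Bigl(x+\sum_l\lambda_l\otimes u_l\Bigr)=\gamma_{\sigma(\lambda)}(x)\qquad(x\in X^e)
\]
for some functions $\gamma_\sigma$ on $X^e$.

\begin{lem}\label{homogeneous}
Let $\gamma$ and $\gamma'$ be functions on $E^e$ and $E^{e'}$ with at most $t$ values each. If $\dim E$ is large in terms of $q,e,e',t,\ell$ and $\dim X$, then there are $\ell$ vectors that are homogeneous for both.
\end{lem}

\begin{proof}
Fix a complement $U$ of $X$ with an ordered basis, and represent its subspaces by matrices in reduced row echelon form. Color the subspace with matrix $R$ by the functions $(x,\Sigma)\mapsto\gamma(x+\Sigma R)$ and $(x,\Sigma)\mapsto\gamma'(x+\Sigma R)$, where $\Sigma$ runs over the matrices of the appropriate sizes. In each dimension $\rho\le\max(e,e')$ the number of colors is bounded. Applying Theorem~\ref{ramsey} for each $\rho$ in turn, we find a subspace of dimension $\ell$ in which the color depends only on $\rho$. Let $R$ be its matrix, with rows $u_1,\dots,u_\ell$.

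\bigbreak

The matrix with columns $\lambda_l$ factors as $\Sigma R'$, where $\Sigma$ has columns $\sigma(\lambda)$ and $R'$ is in reduced row echelon form. Then $\sum\lambda_l\otimes u_l=\Sigma(R'R)$, and $R'R$ is again in reduced row echelon form. The claim follows.
\end{proof}

For each interval $I=(A,B)$ of $X$, choose a basis $x_1,\dots,x_\delta$ of a complement of $A$ in $B$. For $i,j\ge0$ with $i+\delta+j\le\ell$, put
\[
 W_{i,j}=A+\langle u_1,\dots,u_i,\ u_{i+1}+x_1,\dots,u_{i+\delta}+x_\delta,\ u_{i+\delta+1},\dots,u_{i+\delta+j}\rangle,
\]
so that $|W_{i,j}|=|B|q^{i+j}$.

\begin{lem}\label{sliding}
Let $u_1,\dots,u_\ell$ be homogeneous for $\gamma$, with $\ell\ge e$, and let $g(W)=\sum_{w\in W^e}\gamma(w)$. There are polynomials $p_I(t,z)$, of degree at most $e$ in each variable, such that
\[
 g(W_{i,j})=p_I(q^{-i},|W_{i,j}|)
\]
and such that, for each $z$, the function $I\mapsto p_I(0,z)$ on the intervals of $X$ has degree at most $e$.
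\end{lem}

\begin{proof}
By homogeneity,
\[
 g(W_{i,j})=\sum_{y\in A^e}\ \sum_{\lambda_1,\dots,\lambda_{i+\delta+j}}\gamma_{\sigma(\lambda)}\Bigl(y+\sum_{l=1}^\delta\lambda_{i+l}\otimes x_l\Bigr).
\]
Group the terms according to $\sigma(\lambda)=(\sigma_1,\dots,\sigma_\rho)$ and the numbers $\mu\le\nu$ of its members that occur among the first $i$ and the first $i+\delta$ terms of $\lambda$. The number of choices for the last $j$ terms is the complete symmetric polynomial
\[
 h_{j-(\rho-\nu)}(q^\nu,\dots,q^\rho)=\sum_{\nu\le m\le\rho}q^{mj}\prod_{\nu\le m'\le\rho,\ m'\ne m}(q^m-q^{m'})^{-1},
\]
and this identity holds for all $j\ge0$. In the same way, the number of choices for the first $i$ terms is a fixed linear combination of the $q^{li}$ with $0\le l\le\mu$. The sum over $y$ and the middle terms does not involve $i$ or $j$. With $t=q^{-i}$ and $z=|W_{i,j}|$ we have $q^{li+mj}=t^{m-l}(z/|B|)^m$, and this defines $p_I$.

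\bigbreak

At $t=0$ only the terms with $l=\mu=\nu=m$ survive. In these the middle terms of $\lambda$ range freely over $\langle\sigma_1,\dots,\sigma_\mu\rangle$. So $p_I(0,z)$ is a linear combination, with coefficients independent of $I$, of the expressions
\[
 |B|^{-\mu}\sum\bigl\{\gamma_\sigma(y)\bigm| y\in\FF_q^e\otimes A+\langle\sigma_1,\dots,\sigma_\mu\rangle\otimes B\bigr\}.
\]
In a basis of $\FF_q^e$ that begins with $\sigma_1,\dots,\sigma_\mu$, the sum is over $B^\mu\times A^{e-\mu}$. Expand $\gamma_\sigma$ in characters of the first $\mu$ coordinates. The expression becomes a fixed linear combination of the products $[\phi_1,\dots,\phi_\mu\in B^\perp]\,[y_{\mu+1},\dots,y_e\in A]$, and each of these has degree at most $e$.
\end{proof}

\begin{prop}\label{local}
Consider a full configuration with $k=sd$, a function $f:\Omega\to\cS$ of degree at most $d$, and a subspace $X$ of dimension $m\ge k$. If $\dim E$ is large in terms of $q,d,s$ and $m$, then $f$ has an extension on the window of $(0,X)$.
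\end{prop}

\begin{proof}
Let $\cR_e$ be the span of the functions $[T\subseteq W]$ with $\dim T\le e$ on the set of \emph{all} subspaces $W$ of $E$. These functions are linearly independent, and an element of $\cR_e$ is determined by its values in dimensions at most $e$.

\bigbreak

On $\Omega$, if $\dim T'\le d$ then $[T'\subseteq W]$ is a multiple of the sum of $[T\subseteq W]$ over the $d$-dimensional $T\supseteq T'$. So $f$ is the restriction of a function $g=\sum_{\dim T=d}c(T)[T\subseteq W]$ in $\cR_d$. By Theorem~\ref{kantor}, $c(T)$ is determined by the values of $f$ inside any subspace of dimension $k+d$ that contains $T$. Hence the number of values of $c$ is bounded by a constant.

\bigbreak

The function $Q(g)$ lies in $\cR_k$ and vanishes in dimension $k$. The space of all such functions has dimension $\dim\cR_{k-1}$. As $|W|$ lies in $\cR_1$, multiplication by $|W|-q^k$ maps $\cR_{k-1}$ into this space, and it does so injectively. Therefore
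\[
 Q(g)=(|W|-q^k)\,g'\quad\text{for some } g'\in\cR_{k-1}.
\]
The coefficients of $g'$ are determined by its values in dimensions less than $k$, so they too take boundedly many values. Spreading each coefficient evenly over the tuples that span its subspace, we can write $g(W)=\sum_{w\in W^d}\gamma(w)$ and $g'(W)=\sum_{w\in W^{k-1}}\gamma'(w)$, where $\gamma$ and $\gamma'$ take boundedly many values.

\bigbreak

Apply Lemmas~\ref{homogeneous} and~\ref{sliding} with $\ell=m+2k$ to obtain polynomials $p_I$ and $p_I'$. The equation
\[
 Q(p_I(t,z))=(z-q^k)\,p'_I(t,z)
\]
holds at the points $(q^{-i},|B|q^{i+j})$ with $0\le i,j\le k$. Both sides have degree at most $k$ in each variable, so it holds identically. Thus $\Phi(I)=p_I(0,q^k)$ takes its values in $\cS$, and it has degree at most $d$.

\bigbreak

Finally let $I=(\Gamma,\Gamma)$ with $\dim\Gamma=k$. Then $W_{i,j}$ depends only on $i+j$. Taking $d\le i+j\le2d$, we see that $p_I$ does not involve $t$. Hence $\Phi(I)=p_I(1,q^k)=g(W_{0,0})=f(\Gamma)$.
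\end{proof}

\subsection{Gluing}

Let $\cH$ be the set of $\phi\in E^*$ such that $\phi\notin V^\perp$ and, if $F\ne0$, also $\phi\notin F^\perp$. For $\phi\in\cH$ the window of $(0,\ker\phi)$ has slacks $a$ and $b'$, where $b'=b$ if $F\ne0$ and $b'=b-1$ if $F=0$.

\begin{prop}\label{gluing}
There is a constant $n_2$ with the following property. Suppose that $a\ge d$, $b'\ge d+1$ and $a+b\ge n_2$. If $f:\Omega\to\cS$ has an extension $\Phi_\phi$ on the window of $(0,\ker\phi)$ for every $\phi\in\cH$, then $f$ has an extension.
\end{prop}

\begin{proof}
If $(0,\ker\phi\cap\ker\psi)$ is admissible, then its window has slacks $a$ and at least $b'-1$. By Proposition~\ref{unique}, $\Phi_\phi$ and $\Phi_\psi$ therefore agree wherever both are defined.

\bigbreak

For $I=(A,B)\in\cI$, let $\cH_I$ be the set of $\phi\in\cH\cap A^\perp$ outside $B^\perp+V^\perp$. For such $\phi$ the interval $I_\phi=(A,B\cap\ker\phi)$ is admissible. We say that a set of functionals is \emph{small} if its cardinality is at most a constant multiple of $|V^\perp|$. Suppose that $|I|\le sd+1$. Then $B^\perp+V^\perp$ is small. If $F\ne0$ then $F\not\subseteq A$, so at least half of $A^\perp$ lies outside $F^\perp$. Since $|E^*|\ge q^{a+b}|V^\perp|$, we can choose $n_2$ so that $\cH_I$ is not covered by any of the small sets that appear below.

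\bigbreak

\emph{Step 1. If $|I|\le sd+1$ and $\Phi_\psi(I)$ is defined, then $\Phi_\psi(I_\phi)=\Phi_\psi(I)$ for all $\phi\in\cH_I$ outside a small set.} Let $Z$ be a complement of $V^\perp\cap A^\perp$ in $A^\perp$ that contains $B^\perp$. Then $(A,Z^\perp)$ is admissible. If $\phi\in Z$ is an exception, then some $(T,Y^\perp)\in\supp\Phi_\psi$ lies below $I_\phi$ but not below $I$. This interval lies below $(A,Z^\perp)$, and $\phi\in Y+B^\perp$. By Lemma~\ref{overlap}, the number of exceptions in $Z$ is bounded by a constant. Each member of $\cH_I$ lies in a uniformly random $Z$ with probability $1/|V^\perp\cap A^\perp|$, so the exceptions form a small set.

\bigbreak

\emph{Step 2. If $|I|\le sd$, there is a value $\Phi^0(I)\in\cS$ such that $\Phi_\phi(I_\phi)=\Phi^0(I)$ for all $\phi\in\cH_I$ outside a small set.} Call a pair $(\psi,\phi)$ of elements of $\cH_I$ good if $\phi\in\cH_{I_\psi}$ and $\Phi_\psi((I_\psi)_\phi)=\Phi_\psi(I_\psi)$. By Step 1, for each $\psi$ the pair is good for all $\phi$ outside a small set. By averaging, there is a $\psi$ such that both $(\psi,\phi)$ and $(\phi,\psi)$ are good for all $\phi$ outside a small set. For these $\phi$ we have
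\[
 \Phi_\phi(I_\phi)=\Phi_\phi((I_\phi)_\psi)=\Phi_\psi((I_\psi)_\phi)=\Phi_\psi(I_\psi).
\]

\emph{Step 3. The function $\Phi^0$ is the restriction of a function $\Phi:\cI\to\cS$ of degree at most $d$.} Let $|I|\le sd$. There are boundedly many $J\preceq I$, and $\cH_I\subseteq\cH_J$ for each of them. So we can choose $\phi\in\cH_I$ with $\Phi^0(J)=\Phi_\phi(J_\phi)$ for all $J\preceq I$. The map $J\mapsto J_\phi$ is an isomorphism from the intervals below $I$ to those below $I_\phi$ in the window of $(0,\ker\phi)$, and the size of $J_\phi$ in that window is $|J|$. Hence $\widehat{\Phi^0}(I)=\widehat{\Phi_\phi}(I_\phi)$, which is zero if $|I|>d$. Let $\Phi$ be the function of degree at most $d$ with the same coefficients as $\Phi^0$. Then $Q(\Phi)$ has degree at most $sd$ and vanishes on the intervals of size at most $sd$, so $Q(\Phi)=0$.

\bigbreak

\emph{Step 4. The function $\Phi$ extends $f$.} Let $\psi\in\cH$, and let $I$ have size at most $d$ in the window of $(0,\ker\psi)$. Then $|I|\le d+1\le sd$. For a suitable $\phi$, Steps 1 and 2 give
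\[
 \Phi(I)=\Phi_\phi(I_\phi)=\Phi_\psi(I_\phi)=\Phi_\psi(I).
\]
By Lemma~\ref{basic}, $\Phi=\Phi_\psi$ on the whole window. Every $\Gamma\in\Omega$ lies in such a window, because $\Gamma^\perp$ is nonzero, meets $V^\perp$ trivially, and is not contained in $F^\perp$ when $F\ne0$.
\end{proof}

We can now prove the extension theorem.

\begin{thm}\label{main}
There are constants $n_0$ and $C$ such that the following holds in every configuration with $a,b\ge sd$ and $a+b\ge n_0$. Every function $f:\Omega\to\cS$ of degree at most $d$ has a unique extension $\Phi$. In particular,
\[
 f(\Gamma)=\sum_{(A,B)\in\cI,\ \dim A+\codim B\le d}\widehat\Phi(A,B)\,[A\subseteq\Gamma\subseteq B],
\]
and at most $C$ terms are nonzero at any $\Gamma$. If $f$ is integer valued, then so is $\widehat\Phi$.
\end{thm}

\begin{proof}
By Proposition~\ref{unique} and Lemma~\ref{overlap}, only existence remains. By duality we may assume that $b\ge a$. Put $m=\max(n_2,sd)$, and take $n_0\ge2m$. We show, by induction on $\dim B/A$, that $f$ has an extension on the window of every $I=(A,B)\in\cI$ whose slacks satisfy $a_I\ge sd$ and $b_I\ge m$. The theorem is the case $I=(0,E)$.

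\bigbreak

If $B\cap F\ne0$ or $b_I>m$, then the smaller windows required by Proposition~\ref{gluing} satisfy the same inequalities, and we are done. If $A+V\ne E$ or $a_I>sd$, we use the dual of Proposition~\ref{gluing} in the same way; note that $sd\ge d+1$. Otherwise the window is full, with slacks $sd$ and $m$. Enlarge $B$ to a complement $B'$ of $F$. The window of $(A,B')$ is full, with slacks $sd$ and $b\ge n_0/2$. If $n_0$ is large enough, Proposition~\ref{local} applies to it with $X=B/A$.
\end{proof}

\begin{cor}\label{zeroone}
Under the hypotheses of Theorem~\ref{main}, $f$ is equal to $\Phi(0,E)$ outside a subset of $\Omega$ of density at most $C'q^{-\min(a,b)}$, where $C'$ is a constant.
\end{cor}

\begin{proof}
Every $\Gamma\in\Omega$ lies above the same number of split intervals, and their windows all have the same number of elements. By Lemma~\ref{split}, we may therefore assume that the configuration is full, of dimension $N=a+b$. At most $C$ members of $\supp\Phi$ have the form $(T,E)$ with $T\ne0$, and each lies below a random $\Gamma$ with probability at most $q^{-b}$. Dually, those of the form $(0,B)$ with $B\ne E$ contribute at most $Cq^{-a}$. By \eqref{count} there are at most $N^c$ further members other than $(0,E)$, and each contributes at most $q^{1-N}$.
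\end{proof}

\section{The flag modules}\label{flagmodules}

We now take $E=V\oplus F$ with $V=\FF_q^n$, so that $\Omega$ is the set of framed flags. Let $P\subseteq\GL(F)$ be the stabilizer of the chain $0=F_1\subset\dots\subset F_r=F$. The functions on flags are the $P$-invariant functions on $\Omega$.

\bigbreak

An admissible interval $(A,B)$ is given by subspaces $T\subseteq V$ and $Y\subseteq V^*$ and linear maps $\tau:T\to F$ and $\upsilon:Y\to F^*$, where
\[
 A=\{(v,\tau v)\mid v\in T\},\qquad B^\perp=\{(\xi,-\upsilon\xi)\mid\xi\in Y\},\qquad(\upsilon\xi)(\tau v)=\xi(v).
\]
We say that it lies \emph{over} $(T,Y)$. It lies below the graph of $\pi:W_r\to F$ exactly when $T\subseteq W_r$, $\pi|_T=\tau$ and $\xi|_{W_r}=(\upsilon\xi)\circ\pi$ for all $\xi\in Y$. In that case
\begin{equation}\label{levels}
 \tau^{-1}(F_i)=W_i\cap T\quad\text{and}\quad\upsilon^{-1}(F_i^\perp)=W_i^\perp\cap Y.
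\end{equation}

\begin{lem}\label{witt}
For any vector spaces $T$ and $Y$, the $P$-orbit of a pair of linear maps $\tau:T\to F$ and $\upsilon:Y\to F^*$ is determined by the subspaces $\tau^{-1}(F_i)$ and $\upsilon^{-1}(F_i^\perp)$ and the pairing $(\upsilon\xi)(\tau v)$.
\end{lem}

\begin{proof}
Let $(\tau',\upsilon')$ have the same invariants. The isomorphism $\tau v\mapsto\tau'v$ respects the induced filtrations, so it extends to an element of $P$, and we may assume that $\tau=\tau'$. Write $F_i=F_{i-1}\oplus D_i\oplus D_i'$ with $\tau T=\bigoplus D_i$. The transposes $\rho,\rho':F\to Y^*$ of $\upsilon$ and $\upsilon'$ agree on $\tau T$ and satisfy $\rho(F_i)=\rho'(F_i)$. So, modulo $\rho(F_{i-1}+D_i)=\rho'(F_{i-1}+D_i)$, they map $D_i'$ onto the same space. Hence there are $g_i\in\GL(D_i')$ and $n_i:D_i'\to F_{i-1}+D_i$ with $\rho\circ(g_i+n_i)=\rho'$ on $D_i'$. Together with the identity on $\tau T$, these maps define $g\in P$ with $\rho g=\rho'$.
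\end{proof}

We also need a linear form of the sunflower lemma of Erd\H os and Rado. Linear maps $v^1,\dots,v^t:\FF_q^d\to V$ form a \emph{sunflower} if they agree on a subspace $K$, and $\sum_iv^i(x_i)=0$ implies that every $x_i$ lies in $K$.

\begin{lem}\label{sunflower}
Every sequence of linear maps $\FF_q^d\to V$ that is sufficiently long in terms of $q,d$ and $t$ has a subsequence of length $t$ that is a sunflower.
\end{lem}

\begin{proof}
Suppose that all the maps agree on $K$; we use downward induction on $\dim K$, the case $K=\FF_q^d$ being trivial. Choose maps successively, so that each sends no vector outside $K$ into the span of the image of $K$ and the images of the maps already chosen. If $t$ maps can be chosen, they form a sunflower. Otherwise every remaining map sends a vector outside $K$ into a fixed space of dimension at most $td$. Then a fixed proportion of the maps agree on a subspace larger than $K$.
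\end{proof}

\begin{thm}\label{flags}
There are constants $n_0$, $c$ and $C$ with the following property. Consider the flags of any type whose first and last steps satisfy $a,b\ge sd$ and $a+b\ge n_0$, and let $f$ be an $\cS$-valued function on them of degree at most $d$. Then
\[
 f=\sum_{T\subseteq V,\ Y\subseteq V^*,\ \dim T+\dim Y\le d}f_{T,Y},
\]
where
\begin{enumerate}
\item $f_{T,Y}(W)$ depends only on the subspaces $W_i\cap T$ and $W_i^\perp\cap Y$, and is an integer if $f$ is integer valued;
\item at most $C$ of the summands are nonzero at any one flag;
\item at most $n^c$ of the summands are not identically zero.
\end{enumerate}
\end{thm}

\begin{proof}
Pull $f$ back to $\Omega$, and let $\Phi$ be its extension. By uniqueness, $\Phi$ and $\widehat\Phi$ are $P$-invariant. If $T\subseteq W_r$ and $Y\subseteq W_1^\perp$, then exactly one admissible interval $J$ over $(T,Y)$ lies below $\Gamma$, and we put $f_{T,Y}(\Gamma)=\widehat\Phi(J)$. Otherwise there is none, and we put $f_{T,Y}(\Gamma)=0$. Now (1) follows from \eqref{levels} and Lemma~\ref{witt}, and (2) from Theorem~\ref{main}.

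\bigbreak

For each pair with $f_{T,Y}\ne0$, choose a member of $\supp\Phi$ over it, along with surjections $v:\FF_q^d\to T$ and $\xi:\FF_q^d\to Y$. Call $(\tau v,\upsilon\xi)$ its label. By Lemma~\ref{witt} the labels fall into polynomially many $P$-orbits. Suppose that there are more than $n^c$ pairs, with $c$ large. After moving the intervals by elements of $P$ and discarding some, we may assume that they all have the same label $(w,\eta)$. As $\dim E\le2n$, Lemma~\ref{meeting} provides any prescribed constant number of them that meet pairwise. Applying Lemma~\ref{sunflower} twice, we find $C+1$ of these for which both the maps $v^i$ and the maps $\xi^i$ form sunflowers.

\bigbreak

We claim that the least upper bound $(A,B)$ of these intervals is admissible. An element of $A$ has the form $\sum_i(v^i(x_i),w(x_i))$. If it lies in $F$, then every $x_i$ lies in the subspace on which the $v^i$ agree, so $v^1(\sum x_i)=0$. As $w$ factors through $v^1$, the element is zero. Thus $A\cap F=0$, and in the same way $B^\perp\cap V^\perp=0$. This contradicts Lemma~\ref{overlap} and proves (3).
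\end{proof}

Conversely, any sum as in (1) has degree at most $d$. If the summands take their values in a fixed finite set and satisfy (2), then the sum takes boundedly many values. So the theorem characterizes the functions of bounded degree with boundedly many values. We record what it says about Boolean functions.

\begin{cor}\label{boolean}
Let $a,b\ge2d$, and let $a+b$ be large in terms of $q$ and $d$. The following statements hold for the Boolean functions of degree at most $d$ on flags, with implied constants that depend only on $q$ and $d$.
\begin{enumerate}
\item Each is determined by the values of $[v\in W_i]$ and $[\xi\in W_i^\perp]$ for $n^{O(1)}$ vectors $v$ and covectors $\xi$.
\item Each is constant outside a set of density $O(q^{-\min(a,b)})$.
\item There are at most $\exp(n^{O(1)})$ of them.
\item They are in $\GL_n(\FF_q)$-equivariant bijection with those for any other flag type that has the same middle steps and whose first and last steps are at least $2d$.
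\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from Theorem~\ref{flags} and Corollary~\ref{zeroone}. For (3), there are $q^{O(n)}$ pairs $(T,Y)$, each has polynomially many $P$-orbits of intervals over it, and $\widehat\Phi$ takes bounded integer values. For (4), both sets correspond to the $P$-invariant Boolean functions of degree at most $d$ on $\cI$, and $\cI$ does not depend on $k$.
\end{proof}

Part (2) has no counterpart for the symmetric group, where half of the $n/2$-subsets contain a given point. Finally we show that the hypotheses and the conclusions cannot simply be improved.

\begin{example}
Let $v_1,\dots,v_n$ be a basis of $V$, and suppose that $\dim W_i/W_{i-1}=1$ for some $2\le i\le r$. Then
\[
 f=\sum_{j=1}^n[v_j\in W_i]\,[v_j^*\in W_{i-1}^\perp]
\]
is Boolean of degree at most two, since two nonzero terms would force $\dim W_i/W_{i-1}\ge2$. Its extension is supported on the intervals over the pairs $(\langle v_j\rangle,\langle v_j^*\rangle)$ with $\tau v_j\in F_i$ and $\upsilon v_j^*\in F_{i-1}^\perp$. By uniqueness, every element of $\GL_n(\FF_q)$ that fixes $f$ permutes the lines $\langle v_j\rangle$. For large $n$ this is false for the stabilizer of boundedly many vectors and covectors. So the polynomial in Corollary~\ref{boolean}(1) cannot be replaced by a constant.
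\end{example}

\begin{example}
Suppose that $d\le a<2d$. If $\mathcal T$ is a set of $d$-dimensional subspaces that intersect pairwise trivially, then $\sum_{T\in\mathcal T}[T\subseteq W_1]$ is Boolean of degree at most $d$, as observed in \cite{DDIM}. A greedy choice gives such a set with at least $q^{n-2d}$ members, and its subsets give distinct functions. So Corollary~\ref{boolean}(3) fails, and dually it fails for $d\le b<2d$. The bound $2d$ is therefore sharp at both ends.
\end{example}

\begin{remark}
Some lower bound on $a+b$ is needed for uniqueness of the method's input: our $n_0$ comes from Theorem~\ref{ramsey} and is very large, and we have not determined its true size. We also have not described the Boolean functions on flags whose first or last step is less than $2d$, or on the set of all $\FF_q^n$-tableaux. Corollary~\ref{boolean} is false there, but it seems possible that parts (1) and (2) of Theorem~\ref{flags} remain true for all flags.
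\end{remark}

\end{document}
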